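# An index dichotomy for mean rational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleman, Richter and Sundberg for $P^t(\mu)$, and later Yang for $R^t(K,\mu)$, gave sufficient conditions for all invariant subspaces to have index at most one. Under a mild hypothesis on the inner boundary of $K$, we give a geometric condition that is necessary and sufficient. When it fails, every index $1,2,\dots,\infty$ occurs. In particular, Yang's theorem has a converse, and the Aleman–Richter–Sundberg index theorem can fail for rational functions even when $\mu$ equals Lebesgue measure on the unit circle.

## 1. Introduction

Let $K\subset\mathbb C$ be compact, let $1\le t<\infty$, and let $\mu$ be a finite positive measure on $K$ that is not a point mass. Let $X=R^t(K,\mu)$ be the closure in $L^t(\mu)$ of $\operatorname{Rat}(K)$, the rational functions with poles off $K$. Write $\Omega$ for the set of analytic bounded point evaluations, and $\hat f$ for the analytic function on $\Omega$ determined by $f\in X$. We assume throughout:

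**(S)** $X$ is irreducible (it contains no nontrivial characteristic function), and $\operatorname{int}K\subset\overline\Omega$.

Yang [Y] assumes in addition that $\Omega$ is connected and $K=\overline\Omega$.

An *invariant subspace* is a closed subspace $M\subset X$ invariant under $\operatorname{Rat}(K)$. Its *index* at $\lambda$ is $\dim M/\overline{(z-\lambda)M}$. For $\lambda\in\Omega$, multiplication by $z-\lambda$ is bounded below, so the index is constant on each component of $\Omega$.

### Known results

- Aleman, Richter and Sundberg [ARS] treated $\Omega=\mathbb D$ with $\mu(\mathbb T)>0$. Every $\hat f$ has nontangential limit $f$ almost everywhere for $\mu|_{\mathbb T}$, and nonzero invariant subspaces have index one.
- Yang [Y] extended this to $\Omega\subset\mathbb D$ with $\mathbb T\subset\partial\Omega$, provided $\mu(\partial_{so}\Omega)>0$. Here $\partial_{so}\Omega$ is the set of points of $\mathbb T$ at which $\Omega$ contains a truncated Stolz angle of a fixed aperture. He also treated Lipschitz graphs with cones in $\Omega$ on one side and, at every small scale, a disk of comparable size in $\mathbb C\setminus K$ on the other. See also [ACY].
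- Conway and Yang [CY] obtained, for arbitrary $K$, boundary values in the sense of capacitary density on a countable union of Lipschitz graphs. They extended the index theorem to cases where $\Omega$ is adjacent to one of these graphs.

These are sufficient conditions. Subspaces of large index are known in spaces of Bergman type, where the boundary carries no mass [ABFP, Be, Es]. I know of no earlier converse to the theorems of [Y, ACY, CY].

### New results

The *outer boundary* $\partial_oK$ is the union of the boundaries of the components of $\mathbb C\setminus K$. The *inner boundary* is $\partial_iK=\partial K\setminus\partial_oK$. With $\gamma$ denoting analytic capacity, put
$$\partial_\gamma K=\Big\{x\in K:\ \limsup_{r\to0}\ \gamma(B(x,r)\setminus K)/r>0\Big\}.$$
A continuum has capacity at least a quarter of its diameter, so $\partial_oK\subset\partial_\gamma K$.

Write $\omega_V$ for harmonic measure of a domain $V$. Let $\omega=\sum2^{-j}\omega_{O_j}$, where the $O_j$ are the components of $\operatorname{int}K$. Our criterion is:

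**(A)** There is a simply connected domain $V\subset K$ such that $\omega_V$ and $\mu|_{\partial_\gamma K}$ are not mutually singular.

The hypothesis on the inner boundary is:

**(T)** Either $\mu\perp\omega$ on $\partial_iK$; or $\partial K$ has zero area and $\mu\perp\omega$ on $\partial_iK\setminus\bigcup_j\Gamma_j$ for some sequence of rectifiable Jordan curves $\Gamma_j$.

This holds for every $K$ if $\mu(\partial_iK)=0$. It holds for every $\mu$ if $\partial_iK$ is countable, if $\operatorname{int}K=\emptyset$, or if $\partial K$ has zero area and $\partial_iK$ lies on countably many Lipschitz graphs.

**Theorem A.** *Assume (S) and (T).*

1. *If (A) holds, then $\Omega$ has a component on which every invariant subspace has index at most one.*
2. *If (A) fails, then for every bounded point evaluation $\lambda$ and every $n\in\{1,2,\dots,\infty\}$ there is an invariant subspace of index $n$ at $\lambda$.*

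*In particular, if $\Omega$ is nonempty and connected, all invariant subspaces have index at most one on $\Omega$ if and only if (A) holds.*

Condition (A) involves only $K$ and the null sets of $\mu$. Part 1 comes from the following theorem, which does not need (T). We write $\mathcal H^1$ for length and $m$ for normalized length on $\mathbb T$.

**Theorem B.** *Assume (S). Let $\beta$ map $\mathbb D$ conformally onto $V\subset K$. Let $E$ be a Borel set with $\omega_V(E)>0$ and $\omega_V|_E\ll\mu$. Suppose that either*

*(i) $E\subset\partial_oK$, or (ii) $E\subset\partial_\gamma K$ and $\omega_V|_E\ll\mathcal H^1$.*

*Then for almost every $\xi\in\mathbb T$ with $\beta(\xi)\in E$, the map $\beta$ takes each Stolz angle at $\xi$, suitably truncated, into a component $\Omega_\xi$ of $\Omega$. An invariant subspace has index one on $\Omega_\xi$, unless all its members vanish on $\Omega_\xi$, in which case the index is zero. For each $f\in X$, the function $\hat f\circ\beta$ has nontangential limit $f(\beta(\xi))$ at almost every such $\xi$.*

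**Corollary C (converse of Yang's theorem).** *Assume (S). Suppose $\Omega\subset\mathbb D$ is connected, $\mathbb T\subset\partial\Omega$, $K=\overline\Omega$ and $\mu(\partial K\setminus\mathbb T)=0$. Then all invariant subspaces have index at most one on $\Omega$ if and only if $\mu(\partial_{so}\Omega)>0$. Otherwise every index occurs, and this can happen with $\mu|_{\mathbb T}=m$.*

The main new result is part 2 of Theorem A, proved in §§4–6. Theorem B adapts the method of [Y, ACY, CY] and the conformal reduction of [OY] to give the sufficient condition that matches it. I do not settle the cases in which (T) fails.

## 2. Preliminaries

The Cauchy transform $C\nu(z)=\int(w-z)^{-1}d\nu(w)$ is used only where it converges absolutely, which is almost everywhere for area $dA$. We write $\operatorname{avg}_B$ for the area mean over a disk $B$. If $B$ has radius $r$, then $\operatorname{avg}_B|w-\cdot|^{-1}\le2/r$ for all $w$.

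Let $H\subset X$ be the weak-star closure of $\operatorname{Rat}(K)$ in $L^\infty(\mu)$, with norm $\|\cdot\|$. Let $\mathcal N$ be the set of measures $\nu\ll\mu$ that annihilate $\operatorname{Rat}(K)$. The predual of $H$ is $H_*=L^1(\mu)/\mathcal N$, with norm $\|\cdot\|_*$. Invariant subspaces are invariant under $H$.

By irreducibility there is $g_0\in L^{t'}(\mu)$, nonzero $\mu$-a.e., with $\nu_0:=g_0\mu\in\mathcal N$ [Co, Lemma VII.1.7].

Let $\mathcal E$ be the set of $z\in K$ at which evaluation on $\operatorname{Rat}(K)$ is given by an element $e_z\in H_*$. It contains all bounded point evaluations. Each $e_z$ is multiplicative on $H$ and has norm one. For $\psi\in H$ put $\hat\psi(z)=e_z(\psi)$ on $\mathcal E$, and $\hat\psi=0$ off $\mathcal E$.

We use the following published results.

- **(F1)** Analytic capacity is semiadditive, and $\gamma(\{|C\nu|>a\})\le C\|\nu\|/a$ [To].
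- **(F2)** There are absolute constants $\epsilon_1,C_1>0$ with this property. If $B$ is a disk of radius $R$, $\gamma(N)<\epsilon_1R$, and $q$ is analytic near $\overline B$, then $\sup_{\frac12B}|q|\le C_1R^{-2}\int_{B\setminus N}|q|\,dA$ [ARS, Lemma B].
- **(F3)** The principal value of $C\nu$ exists $\mathcal H^1$-a.e. on every rectifiable curve [MM].
- **(F4)** $\|\psi\|=\|\hat\psi\|_{L^\infty(dA)}$ for $\psi\in H$. This is Chaumat's theorem [Ch], [Co, p. 288]; it applies because $H$ has no $L^\infty$ summand.
- **(F5)** If $\partial K$ has zero area, every function in the weak-star closure of $\operatorname{Rat}(K)$ in $L^\infty(K,dA)$ is an a.e. limit of a sequence in $\operatorname{Rat}(K)$ bounded on $K$ by its norm. This is a case of Davie's theorem [Da].
- **(F6)** Let $\beta:\mathbb D\to V$ be a Riemann map. If $\omega_V|_E\ll\mathcal H^1$, then $\beta$ has a finite nonzero angular derivative a.e. on $\beta^{-1}(E)$ (McMillan, Makarov, Pommerenke; see [GM, Ch. VI]). If $E$ lies on a rectifiable curve, then $\omega_V|_E\ll\mathcal H^1$ [BJ].

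**Lemma 1.** *Let $\psi\in H$.*

*(a) The set $\mathcal E$ and the map $z\mapsto e_z$ are Borel, and $\psi=\hat\psi$ $\mu$-a.e. on $\mathcal E$.*

*(b) $\operatorname{int}K\subset\mathcal E$, and $\hat\psi$ is analytic on $\operatorname{int}K$.*

*(c) $C(\psi\nu)=\hat\psi\,C\nu$ almost everywhere, for each $\nu\in\mathcal N$.*

*(d) If $\psi$ is not constant, then $|\hat\psi(z)|<\|\psi\|$ for all $z$.*

*Proof.* (a) The unital multiplicative functionals form a closed subset of the separable space $H_*$. Applying them to the identity function gives a continuous bijection onto $\mathcal E$, so the Lusin–Souslin theorem gives the Borel assertions. For $k\in L^1(\mu|_{\mathcal E})$, the Bochner integral $\int k(z)e_z\,d\mu$ agrees with $k$ on $\operatorname{Rat}(K)$, hence on $H$.

(b) Consider the $\psi$ for which $\hat\psi|_\Omega$ extends analytically to $\operatorname{int}K$. By (S), the extension is bounded by $\|\psi\|$. By the theorems of Montel and Krein–Šmulian, these $\psi$ form a weak-star closed subspace, which is therefore $H$. By Cauchy's estimates, $z\mapsto e_z$ extends from $\Omega$ to a norm-continuous map on $\operatorname{int}K$.

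(c) Fix a point $z$ of absolute convergence. The identity holds for rational $\psi$, and its left side is weak-star continuous in $\psi$. If $C\nu(z)\neq0$, it follows that $z\in\mathcal E$ and the identity extends to $H$. Otherwise both sides vanish.

(d) Suppose $\hat\psi(z)=\|\psi\|=1$. The powers of $(1+\psi)/2$ converge boundedly to $\chi_{\{\psi=1\}}\in H$, on which $e_z$ takes the value 1. By irreducibility, $\psi=1$. ∎

For a positively oriented rectifiable Jordan curve $\Gamma$, let $G^+$ and $G^-$ be its inside and outside. The next lemma is a form of the Plemelj formula of [ACY, CY].

**Lemma 2.** *Let $\nu$ be a finite measure with compact support. For $\mathcal H^1$-a.e. $x\in\Gamma$ there are numbers $C^\pm\nu(x)$, with $C^+\nu-C^-\nu=2\pi i\,d\nu/dz$, such that for every $\epsilon>0$, as $r\to0$,*
$$\int_{G^\pm\cap B(x,r)}|C\nu-C^\pm\nu(x)|\,dA=o(r^2),\qquad \gamma\big(G^\pm\cap B(x,r)\cap\{|C\nu-C^\pm\nu(x)|>\epsilon\}\big)=o(r).$$
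*If $\nu\in\mathcal N$, then at a.e. $x\in\Gamma\cap\partial_\gamma K$ one of $C^\pm\nu(x)$ is zero. If also $G^+\subset K$, then $C^-\nu(x)=0$ there.*

*Proof.* Let $h=d\nu/dz$. For a.e. $x$, the measure $\nu'=\nu-h(x)\,dz|_\Gamma$ satisfies $|\nu'|(B(x,r))=o(r)$, and by (F3) $C\nu'$ has a principal value $a$ at $x$. For $z\in B(x,r)$,
$$C\nu'(z)=C(\nu'|_{B(x,2r)})(z)+\int_{|w-x|\ge2r}\frac{d\nu'(w)}{w-x}+O\Big(r\int_{|w-x|\ge2r}\frac{d|\nu'|(w)}{|w-x|^2}\Big).$$
The second term tends to $a$ and the third to 0. The first has mean modulus $o(1)$ on $B(x,r)$. By (F1), its modulus exceeds $\epsilon$ only on a set of capacity $o(r)$. Since $C\nu=C\nu'+2\pi ih(x)\chi_{G^+}$ off $\Gamma$, the first assertion follows.

If $\nu\in\mathcal N$, then $C\nu=0$ off $K$. So $C^\pm\nu(x)\ne0$ implies $\gamma(G^\pm\cap B(x,r)\setminus K)=o(r)$. At a.e. $x\in\Gamma\cap K$, the set $\Gamma\cap B(x,r)\setminus K$ has length $o(r)$, hence capacity $o(r)$. Semiadditivity gives the remaining assertions. ∎

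The next lemma straightens the boundary of a component $U$ of $\mathbb C\setminus K$. After a Möbius transformation we may take $U$ unbounded.

**Lemma 3.** *There is a conformal map $\tau$ of $\mathbb D$ onto a component $W\supset\operatorname{int}K$ of $\mathbb C\setminus\overline U$ with the following properties.*

*(a) $\mu=\tau_*\tilde\mu$ for a measure $\tilde\mu$ on $\tilde K=\mathbb T\cup\tau^{-1}(K\cap W)$ with $\tilde\mu|_{\mathbb T}\ll m$, and $\tau$ is injective off an $m$-null subset of $\mathbb T$.*

*(b) Composition with $\tau$ identifies $X$ and $H$ with the corresponding spaces for $(\tilde K,\tilde\mu)$. It preserves (S), analytic bounded point evaluations, invariant subspaces, and indices on $\Omega$.*

*(c) If $\tilde\beta:\mathbb D\to\tilde V\subset\tilde K$ is a Riemann map and $\beta=\tau\circ\tilde\beta$, this relation also holds a.e. for boundary values. Moreover $\omega_{\tilde V}|_{\mathbb T}\ll m$ and $\omega_{\tau(\tilde V)}|_{\partial U}=\tau_*(\omega_{\tilde V}|_{\mathbb T})$.*

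*Proof.* Let $L=\mathbb C\setminus U$, and let $\tau_k:\mathbb D\to W_k$ be Riemann maps onto the components of $\operatorname{int}L$. We use three classical facts about polynomial approximation on $L$ [Ga, Ch. VI], [Co, Chs. V–VI].

- A measure on $L$ that annihilates the polynomials is, on $\partial L$, absolutely continuous with respect to $\sum2^{-k}\omega_{W_k}$.
- The $\omega_{W_k}$ are mutually singular, and each $\tau_k$ is injective on a subset of $\mathbb T$ of full measure.
- For $q\in H^\infty(\mathbb D)$, some sequence of polynomials, bounded on $L$, converges to $q\circ\tau_k^{-1}$ on $W_k$ and $\omega_{W_k}$-a.e., and to 0 on $W_j$ and $\omega_{W_j}$-a.e. for $j\ne k$.

Apply the first fact to $\nu_0$ and the third to $q=1$. By irreducibility, $\mu$ is carried by a single $W=W_k$ together with a part absolutely continuous with respect to $\omega_W$. The same polynomials show that $\Omega\subset W$, so $\operatorname{int}K\subset W$. This proves (a). The third fact also gives $H^\infty(W)\subset H$.

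If $r\in\operatorname{Rat}(K)$, subtracting principal parts shows that $r\circ\tau\in\operatorname{Rat}(\tilde K)+H^\infty(\mathbb D)$. Likewise $r\circ\tau^{-1}\in\operatorname{Rat}(K)+H^\infty(W)$ for $r\in\operatorname{Rat}(\tilde K)$. Bounded polynomial approximation respects point evaluations. Finally, $(z-\lambda)/(\tau^{-1}(z)-\tau^{-1}(\lambda))$ is invertible in $H^\infty(W)$ for $\lambda\in W$. This proves (b).

Part (c) follows from Lindelöf's theorem on asymptotic values and the maximum principle. ∎

## 3. Sufficiency

Approach to $x\in\Gamma$ is *nontangential* if $|\lambda-x|/\operatorname{dist}(\lambda,\Gamma)$ stays bounded.

*Proof of Theorem B.* By Lemma 3, case (i) reduces to case (ii).

In case (ii), use (F6) and Egorov's theorem. Almost all of $\beta^{-1}(E)$ is covered by countably many compact subsets $Z$, each with a Lipschitz sawtooth domain $\Sigma\subset\mathbb D$ over $Z$ on which $\beta'$ is so close to a nonzero constant that $\beta$ is bi-Lipschitz. At a density point of $Z$, every Stolz angle eventually lies in $\Sigma$ and is nontangential there.

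Replacing $V$ by $\beta(\Sigma)$, we may therefore assume that $V=G^+$ is bounded by a rectifiable Jordan curve $\Gamma$, that $E\subset\Gamma\cap\partial_\gamma K$, and that $h=d\mu/dz\ne0$ a.e. on $E$. By Lemma 2,
$$C^+(k\mu)=2\pi i\,kh\quad\text{a.e. on }E\qquad(k\mu\in\mathcal N).\tag{1}$$

*Boundary values.* Fix $x\in E$ at which Lemma 2 holds for $\nu_0$ and $c=C^+\nu_0(x)\neq0$. Let $\lambda\to x$ nontangentially in $G^+$, and put $R=\frac12\operatorname{dist}(\lambda,\Gamma)$ and $B=B(\lambda,R)$. The set $B\cap\{|C\nu_0|<|c|/2\}$ has capacity $o(R)$. By (F2), for $\lambda$ near $x$ and all $q$ analytic near $\overline B$,
$$\sup\nolimits_{\frac12B}|q|\le C|c|^{-1}\operatorname{avg}_B|q\,C\nu_0|.\tag{2}$$
For $q\in\operatorname{Rat}(K)$ we have $q\,C\nu_0=C(q\nu_0)$, so the right side is at most a constant times $\|q\|_t/R$. Thus $\lambda\in\Omega$. This holds for every aperture, so eventually $\overline B\subset\Omega$.

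For $f\in X$ we have $\hat f\,C\nu_0=C(f\nu_0)$ a.e. on $\Omega$. Apply (2) to $q=\hat f-f(x)$. By (1) and Lemma 2, the right side tends to 0 for a.e. $x\in E$. This gives the nontangential limits.

*Index.* Let $\Omega_0$ be a component of $\Omega$ containing the truncated cones at a subset $E_0\subset E$ of positive length. Almost every point of $E$ lies in such a subset. For $f\in X$, the quotient $D_\lambda f=(f-\hat f(\lambda))/(z-\lambda)$ is an analytic $X$-valued function of $\lambda\in\Omega$.

Let $M$ be invariant, $f,g\in M$, and $\phi\in M^\perp$. Then $f\phi\mu,\,g\phi\mu\in\mathcal N$. The analytic function
$$\Phi(\lambda)=\int\big(\hat g(\lambda)D_\lambda f-\hat f(\lambda)D_\lambda g\big)\phi\,d\mu$$
equals $\hat g\,C(f\phi\mu)-\hat f\,C(g\phi\mu)$ a.e. By (1), Lemma 2 and the mean value property, $\Phi$ has nontangential limit 0 a.e. on $E_0$. By the Luzin–Privalov theorem, $\Phi=0$ on $\Omega_0$.

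Suppose $\hat g(\lambda)\ne0$ for some $g\in M$ and $\lambda\in\Omega_0$. Then $D_\lambda f\in M$ whenever $f\in M$ and $\hat f(\lambda)=0$, so the index is one.

Suppose instead that all members of $M$ vanish on $\Omega_0$. Then each $f\in M$ vanishes a.e. on $E_0$. The same argument applied to $\int\phi\,D_\lambda f\,d\mu=C(f\phi\mu)(\lambda)$ shows that $D_\lambda f\in M$, so the index is zero. ∎

*Proof of Theorem A, part 1.* By (A) there is $E\subset\partial_\gamma K$ with $\omega_V(E)>0$ and $\omega_V|_E\ll\mu$. If $\omega_V(E\cap\partial_oK)>0$, use Theorem B(i). Otherwise, since $\omega_V|_{\partial K}\ll\omega$, hypothesis (T) gives $\omega_V(E\cap\Gamma_j)>0$ for some $j$. Now use (F6) and Theorem B(ii). ∎

## 4. Constructing subspaces of large index

For a Borel set $S$, let $\|\psi\|_S$ be the norm of $\psi$ in $L^\infty(\mu|_S)$. Call $S$ *norming* if $\|\psi\|_S=\|\psi\|$ for all $\psi\in H$. In that case, by duality, every $\ell\in H_*$ has representatives in $L^1(\mu|_S)$ with norm arbitrarily close to $\|\ell\|_*$.

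Call a Borel set $F$ *negligible* if $S$ is norming whenever $S\cup F$ is norming. Null sets and finite unions of negligible sets are negligible.

**Proposition 4.** *Suppose that $K$ is a countable union of negligible sets. Then for every $\lambda\in\mathcal E$ and $1\le n\le\infty$ there is an invariant subspace of index $n$ at $\lambda$.*

The key is the following lemma. Optimizing a logarithmic mean, as in its proof, is the idea behind Zenger's lemma. Here a variable weight is used to push the mass off $F$.

**Lemma 5.** *Let $F$ be negligible, let $k$ be a probability density for $\mu$, and let $0<\epsilon<1$. There is $f\in H$ with*
$$\|f\|_t\le1,\qquad\int_F|f|^t\,d\mu\le8\epsilon,\qquad\big\||f|^t-k\big\|_*\le11\epsilon.$$

*Proof. Step 1: a multiplier that is small on $F$.* Consider all pairs $(p,s)$ with $p\in H$, $\|p\|\le1$, $0<s<\infty$ and $\|p\|_F\le e^{-s}$. Let $S$ be the essential union of the sets $\{|p|>e^{-\epsilon s}\}$; countably many of them suffice. If $\|p\|=1>\|p\|_F$, then $\|p\|_S=1$. So $S\cup F$ is norming, and hence $S$ is norming.

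Thus $k$ has a representative $k'$ supported in $S$ with $\int k'd\mu=1$ and $\|k'\|_1\le1+\eta$, for any $\eta>0$. By Cauchy–Schwarz, $\|k'-|k'|\|_1\le\sqrt{2\eta(1+\eta)}$. Truncating and normalizing $|k'|$, we obtain a bounded probability density $k_1$ with $\|k-k_1\|_*<\epsilon$, supported in a finite union $\bigcup_{i\le l}\{|p_i|>e^{-\epsilon s_i}\}$.

For $N>0$ and $\zeta\in\mathbb T^l$, put
$$p=\frac1l\sum_{i\le l}\zeta_i\,p_i^{\lceil N/s_i\rceil}.$$
By Jensen's formula, the mean of $\log|\sum\zeta_iw_i|$ over $\zeta$ is at least $\max_i\log|w_i|$. So for some $\zeta$,
$$\int k_1\log|p|\,d\mu\ge-\epsilon\big(N+\max s_i\big)-\log l.$$
Fixing $N$ large, we have
$$\|p\|\le1,\qquad\|p\|_F\le e^{-N},\qquad\int k_1\log|p|\,d\mu\ge-2\epsilon N.\tag{3}$$

*Step 2: an extremal problem.* For $a\ge0$, let $w_a=e^a$ on $F$ and $w_a=1$ elsewhere. For $f\in H$ with $k_1\log|f|\in L^1(\mu)$, put
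$$J_a(f)=\log\int|f|^tw_a\,d\mu-t\int k_1\log|f|\,d\mu,\qquad I(a)=\inf_fJ_a(f).$$
Jensen's inequality gives $I(a)\ge-\log\|k_1\|_\infty$. Testing with $f=p^{\lceil a/(tN)\rceil}$ and using (3) gives $I(a)\le2\epsilon a+O(1)$. Hence there is an integer $a\ge1$ with $I(a)-I(a-1)<3\epsilon$.

Choose $f$ with $J_a(f)<I(a)+\epsilon^2$, scaled so that $\sigma=|f|^tw_a$ is a probability density. Put $\theta=\int_F\sigma\,d\mu$. Then
$$I(a-1)\le J_{a-1}(f)=J_a(f)+\log\big(1-(1-e^{-1})\theta\big)\le I(a)+\epsilon^2-\theta/2.$$
Therefore $\theta\le8\epsilon$.

*Step 3: variation.* Let $q\in H$ with $\|q\|\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$-\epsilon^2\le J_a(fe^{\epsilon q/t})-J_a(f)\le\epsilon\operatorname{Re}\int q(\sigma-k_1)\,d\mu+\epsilon^2.$$
Thus $\|\sigma-k_1\|_*\le2\epsilon$. Since $|f|^t\le\sigma$ and $\|\sigma-|f|^t\|_1\le\theta$, the lemma follows. ∎

*Proof of Proposition 4.* Let $(k_n)$ be a sequence of probability densities, every tail of which is $L^1$-dense among the probability densities. Inductively choose a negligible set $F_n$ whose complement $B_n$ has such small measure that $\|f_l\chi_{B_n}\|_t<2^{-n}$ for $l<n$. Then use Lemma 5 to choose $f_n\in H$ with
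$$\|f_n\|_t\le1,\qquad\|f_n\chi_{F_n}\|_t<2^{-n},\qquad\big\||f_n|^t-k_n\big\|_*<2^{-n}.$$
The sets $E_n=B_n\setminus\bigcup_{l>n}B_l$ are disjoint, and $\|f_n\chi_{K\setminus E_n}\|_t\le2^{1-n}$.

Put $\phi_n=\chi_{E_n}|f_n|^t/f_n$, taken as 0 where $f_n=0$. Then $\|\phi_n\|_{t'}\le1$ and $\|f_n\phi_n-k_n\|_*\to0$. For $l\ne n$,
$$\|f_l\phi_n\|_1\le\|f_l\chi_{E_n}\|_t\longrightarrow0\quad\text{as }\max(l,n)\to\infty.$$
Let $X_0$ and $Y_0$ be the linear spans of the $f_n$ and of the $\phi_n$.

Any nonzero $\ell\in H_*$ is a combination of four probability densities, with coefficients $c_i$ satisfying $\sum|c_i|\le2\|\ell\|_*$. Approximate these densities by $k_{n_1},\dots,k_{n_4}$ with distinct large indices, and put
$$u=\|\ell\|_*^{-1/2}\sum c_if_{n_i},\qquad v=\|\ell\|_*^{1/2}\sum\phi_{n_i}.$$
Then $\|u\|_t,\|v\|_{t'}\le4\|\ell\|_*^{1/2}$. We can make $\|uv-\ell\|_*$ arbitrarily small. At the same time we can make $\|u'v\|_1$ and $\|uv'\|_1$ arbitrarily small, for any finitely many given $u'\in X_0$ and $v'\in Y_0$.

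We now use S. Brown's iteration, as in [ABFP], to solve
$$u_iv_j=\delta_{ij}4^{-i}e_\lambda\quad\text{in }H_*\qquad(i,j\ge1).\tag{4}$$
Start with all vectors zero. At the beginning of stage $s$, suppose that the equations with $i,j\le s$ have errors at most $4^{1-s}$, and that the vectors with subscript at least $s$ are zero. For each pair $i,j\le s$ in turn, add $u$ to $u_i$ and $v$ to $v_j$, with $\ell$ equal to the initial defect in that equation. This corrects that equation, and disturbs the others arbitrarily little. We can thus end the stage with errors at most $4^{-s}$.

Each vector moves by at most $4s\,2^{1-s}$ at stage $s$. So the vectors converge to $u_i\in X$ and $v_j\in L^{t'}(\mu)$ satisfying (4).

Let $M$ be the invariant subspace generated by the $u_i$ with $i\le n$. By (4), each $v_j$ annihilates $(z-\lambda)M$, and these $u_i$ are linearly independent modulo $\overline{(z-\lambda)M}$. They span a dense subspace of the quotient, because $(r-r(\lambda))u_i\in(z-\lambda)M$ for $r\in\operatorname{Rat}(K)$. So $M$ has index $n$. ∎

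## 5. Large values stay away from holes

The next lemma links norming sets to geometry. It excludes all holes, however small. Its first half is a quantitative form of Browder's approximate continuity argument.

**Lemma 6.** *Given $0\le\rho<\rho'\le1$, there is $\kappa>0$ with the following property. Suppose $F$ is closed and nonempty, $S\cup F$ is norming, and $\psi\in H$ satisfies $\|\psi\|\le1$ and $\|\psi\|_S\le\rho$. If $z\notin F$ and $|\hat\psi(z)|\ge\rho'$, then*
$$B\big(z,\kappa\operatorname{dist}(z,F)\big)\subset K.$$
*Consequently $\{z\notin F:|\hat\psi(z)|\ge\rho'\}$ lies in $\operatorname{int}K$ and is relatively closed in $\mathbb C\setminus F$.*

*Proof.* We may assume $\rho>0$. Put $b=(\rho+\rho')/2$. Let $y\notin F$ satisfy $|\hat\psi(y)|\ge b$, and put $d_y=\operatorname{dist}(y,F)$.

Represent $e_y$ by a measure $\sigma\ll\mu|_{S\cup F}$ with $\|\sigma\|\le2$. Then $\sigma_N=(\psi/\hat\psi(y))^N\sigma$ also represents $e_y$, and
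$$|\sigma_N|(\mathbb C\setminus F)\le2(\rho/b)^N,\qquad|\sigma_N|(F)\le2b^{-N}.$$
The measure $(\zeta-y)\,d\sigma_N(\zeta)$ belongs to $\mathcal N$. Lemma 1(c) applied to it gives, for a.e. $w$,
$$\hat\psi(w)-\hat\psi(y)=(w-y)\big[C(\psi\sigma_N)(w)-\hat\psi(w)\,C\sigma_N(w)\big].$$
Hence for $r\le d_y/2$,
$$\operatorname{avg}_{B(y,r)}|\hat\psi-\hat\psi(y)|\le8(\rho/b)^N+8b^{-N}r/d_y.$$
Take the least $N$ with $\rho^N\le r/d_y$, and define $\alpha>0$ by $\rho^\alpha=\rho/b$. With $C_0=8(1+1/\rho)$ we get
$$\operatorname{avg}_{B(y,r)}|\hat\psi-\hat\psi(y)|\le C_0(r/d_y)^\alpha.\tag{5}$$

Choose $\kappa\le1/8$ so small that $16C_0\sum_{j\ge0}(4\kappa2^{-j})^\alpha\le\rho'-b$. Let $|x-z|<\kappa d_z$, and put $r_j=2^{-j}\kappa d_z$. Starting from $z_0=z$, we construct points $z_j\in B(x,r_j)$ with $|\hat\psi(z_j)|\ge b$.

Given $z_j$, we have $d_{z_j}\ge d_z/2$. The disk $B(x,r_{j+1})$ lies in $B(z_j,2r_j)$ and has one sixteenth of its area. By (5), it contains a point $z_{j+1}$ with
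$$|\hat\psi(z_{j+1})-\hat\psi(z_j)|\le16C_0(4\kappa2^{-j})^\alpha.$$
The choice of $\kappa$ lets the induction continue.

Since $\hat\psi(z_j)\neq0$, every $z_j$ lies in $K$. Hence $x=\lim z_j\in K$. The last assertion follows from the continuity of $\hat\psi$ on $\operatorname{int}K$. ∎

## 6. Necessity

If a set $F$ is not negligible, there are a set $S$ and a nonconstant $\psi\in H$ with
$$S\cup F\text{ norming},\qquad\|\psi\|=\|\psi\|_F=1,\qquad\rho:=\|\psi\|_S<1.\tag{6}$$
(If $\mu(S)=0$, take for $\psi$ a multiple of $z$.) Each proof in the next three lemmas starts from (6).

**Lemma 7.** *A compact set $F$ is negligible if either*

*(a) $F\subset\mathcal E$ and $z\mapsto e_z$ is continuous on $F$, or*

*(b) $F\subset\partial K\setminus\mathcal E$ and $\omega(F)=0$.*

*Proof.* (a) By Lemma 1(a) and (d), $\|\psi\|_F\le\max_F|\hat\psi|<1$. This contradicts (6).

(b) By Lemma 6, at every point of $\partial K\setminus F$ both $|\hat\psi|$ and its upper limit are at most $\rho$. Since $\omega(F)=0$, the maximum principle gives $|\hat\psi|\le\rho$ on $\operatorname{int}K$. Also $\hat\psi=0$ on $F$. By (F4), $\|\psi\|\le\rho$, a contradiction. ∎

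**Lemma 8.** *Let $\Gamma$ be a rectifiable Jordan curve, and let $F\subset\Gamma\cap\partial_\gamma K$ be a Borel set with $\mu|_F\ll\mathcal H^1$. If $F$ is not negligible, there is a simply connected domain $V\subset K$ with $\omega_V\not\perp\mu|_F$.*

*Proof.* Fix $\rho'\in(\rho,1)$. The set $F'$ of $x\in F$ with $|\psi(x)|>\rho'$ and $(d\nu_0/dz)(x)\ne0$ has positive length. On it, $\mu$ and length have the same null sets.

By Lemma 2, at a.e. $x\in F'$ exactly one of $C^\pm\nu_0(x)$ vanishes. Say $C^-\nu_0(x)=0$; the other case is symmetric. Lemma 1(c) gives $C^-(\psi\nu_0)(x)=0$. The jump formula then gives $C^+(\psi\nu_0)(x)=\psi(x)\,C^+\nu_0(x)$. Using Lemma 1(c) again, and $C^+\nu_0(x)\neq0$, we obtain
$$\int_{G^+\cap B(x,r)}|\hat\psi-\psi(x)|\,dA=o(r^2).$$
So as $w\to x$ nontangentially in $G^+$, there are points $z$ with $|z-w|=o(|w-x|)$ and $|\hat\psi(z)|>\rho'$. Lemma 6, applied with the closed set $\Gamma$, shows that eventually $w\in K$.

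Thus $K$ contains truncated cones, on one fixed side of $\Gamma$, at a subset of $F'$ of positive length. Let $\varphi$ be a Riemann map onto that side, viewed in the sphere. By the theorems of F. and M. Riesz and of Lindelöf, there are a compact $Z\subset\varphi^{-1}(F')$ of positive length and a Lipschitz sawtooth domain $\Sigma$ over $Z$ with $\varphi(\Sigma)\subset K$. Harmonic measure of $V=\varphi(\Sigma)$ is equivalent to length on $\varphi(Z)$. ∎

**Lemma 9.** *Suppose $\partial K$ has zero area. Let $\Gamma$ be a rectifiable Jordan curve, and let $F\subset\Gamma\cap K$ be compact with $\mathcal H^1(F\cap\partial_\gamma K)=0$. Then $F$ is negligible.*

*Proof.* Fix $\rho<\rho_0<\rho_1<\rho_2<1$. Let $\chi$ be a smooth function that equals 0 for $|w|\le\rho_1$ and 1 for $|w|\ge\rho_2$. Put
$$\Theta_n(w)=w^n\chi(w),\qquad h_n=\Theta_n\circ\hat\psi.$$
The functions $\bar\partial\Theta_n$ and $\partial\bar\partial\Theta_n$ are $O(n\rho_2^n)$ and vanish for $|w|<\rho_1$. By Lemma 6, $h_n$ is smooth off $F$. It vanishes off $K$.

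Choose $\lambda_\pm\in G^\pm$, allowing $\lambda_-=\infty$, and Riemann maps $\varphi_\pm$ onto the two sides of $\Gamma$ in the sphere with $\varphi_\pm(0)=\lambda_\pm$. For either sign, write $v=\hat\psi\circ\varphi_\pm$. This function is analytic where $|v|>\rho$.

*Step 1: a Carleson measure.* Let $\Lambda$ be smooth and convex, with $\Lambda=0$ on $[0,\rho_0^2]$ and $\Lambda'>0$ on $[\rho_1^2,1]$. Then $u=\Lambda(|v|^2)$ is bounded, smooth and subharmonic on $\mathbb D$, and $\Delta u\ge c|v'|^2$ where $|v|\ge\rho_1$. For analytic $g$ one has $\Delta(e^u|g|^2)\ge e^u|g|^2\Delta u$. Green's formula therefore gives Uchiyama's inequality
$$\int_{\{|v|\ge\rho_1\}}|g|^2|v'|^2\log\frac1{|\zeta|}\,dA\le C\|g\|_{H^2}^2.\tag{7}$$
Also $|\Delta(\Theta_n\circ v)|\le C_n\Delta u$. So the real and imaginary parts of $h_n\circ\varphi_\pm$ are differences of bounded subharmonic functions. By Littlewood's theorem they have radial limits a.e.

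*Step 2: the limits from the two sides agree a.e. on $\Gamma$.* This is clear off $F$.

The map $\psi\mapsto\hat\psi$ is weak-star continuous. So by (F5) there are $q_j\in\operatorname{Rat}(K)$, and neighborhoods $U_j$ shrinking to $K$, with $|q_j|<2$ on $U_j$ and $q_j\chi_{U_j}\to\hat\psi$ a.e. Let $B$ be a disk of radius $r$ and let $\eta\in C_c^\infty(B)$. The Vitushkin localization of $q_j\chi_{U_j}$ by $\eta$ is bounded by $Cr\|\nabla\eta\|_\infty$ and is analytic off a compact subset of $B\setminus K$ [Ga, VIII.7]. Estimating its derivative at infinity and letting $j\to\infty$ gives
$$\Big|\int\hat\psi\,\bar\partial\eta\,dA\Big|\le Cr\|\nabla\eta\|_\infty\,\gamma(B\setminus K).\tag{8}$$

Let $x\in F\setminus\partial_\gamma K$ be a tangent point of $\Gamma$. Choose $r_j\to0$ so that $\hat\psi(x+r_j\,\cdot)$ converges weak-star in $L^\infty(\mathbb C)$. By (8) the limit is entire, hence a constant $c$.

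On each side, the image of the radius ending at $x$ is orthogonal to $\Gamma$ at $x$. For large $j$ it therefore contains a point $z_j$ with $|z_j-x|=r_j$ and $\operatorname{dist}(z_j,\Gamma)\ge r_j/2$. We claim that $h_n(z_j)\to\Theta_n(c)$.

If $|c|>\rho_0$, weak-star convergence gives points within $o(r_j)$ of $z_j$ at which $|\hat\psi|>\rho_0$. By Lemma 6, $B(z_j,\kappa r_j/4)\subset K$ for large $j$. The mean value property then gives $\hat\psi(z_j)\to c$.

If $|c|\le\rho_0$, then eventually $|\hat\psi(z_j)|<\rho_1$. Otherwise the same argument would give $\hat\psi(z_j)\to c$ along a subsequence on which $|\hat\psi(z_j)|\ge\rho_1$.

This proves the claim. So at a.e. such $x$, both radial limits equal $\Theta_n(c)$.

*Step 3: Green's formula, as in Wolff's proof of the corona theorem.* Let $R$ be a Möbius map with zero $\lambda_+$ and pole $\lambda_-$, and put
$$k_\pm(\zeta)=\zeta\,\frac{(R\circ\varphi_\pm)'(\zeta)}{(R\circ\varphi_\pm)(\zeta)}.$$
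Since $\Gamma$ is rectifiable, $k_\pm\in H^1$. Also $k_\pm(0)=\pm1$. For $k=k_\pm$,
$$\partial\bar\partial\big(\Theta_n(v)k\big)=(\partial\bar\partial\Theta_n)(v)\,|v'|^2k+(\bar\partial\Theta_n)(v)\,\overline{v'}\,k'.$$
Factor $k$ as a product of two $H^2$ functions. By (7), Cauchy–Schwarz and the Littlewood–Paley identity, the modulus of the right side has integral $O(n\rho_2^n)$ against $\log(1/|\zeta|)\,dA$. Green's formula on $|\zeta|<r$, with $r\to1$, gives
$$\int_{\mathbb T}(h_n\circ\varphi_\pm)\,k_\pm\,dm=\pm h_n(\lambda_\pm)+O(n\rho_2^n).$$
By Step 2, the two left sides equal $\pm\frac1{2\pi i}\int_\Gamma h_n\,dR/R$, with the same boundary function $h_n$. Adding, we get
$$h_n(\lambda_+)-h_n(\lambda_-)=O(n\rho_2^n).$$
Since $h_n(\infty)=0$, it follows that $h_n(\lambda)=O(n\rho_2^n)$ for each $\lambda\notin\Gamma$. But $h_n=\hat\psi^n$ wherever $|\hat\psi|>\rho_2$. Hence $|\hat\psi|\le\rho_2$ off $\Gamma$. By (F4), $\|\psi\|\le\rho_2$, which contradicts (6). ∎

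*Proof of Theorem A, part 2.* Suppose (A) fails. We show that each of the following four sets is, up to a $\mu$-null set, a countable union of negligible sets. Together they cover $K$.

1. **The set $\mathcal E$**, which contains $\operatorname{int}K$. Use Lusin's theorem and Lemma 7(a).

2. **The outer boundary.** Let $U$ be a component of $\mathbb C\setminus K$. If $\partial U$ were not negligible, then $\mathbb T$ would not be negligible for the pair $(\tilde K,\tilde\mu)$ of Lemma 3. Lemma 8 for that pair, followed by Lemma 3(c), would give (A).

3. **The set $K\cap\bigcup\Gamma_j$**, when the second alternative in (T) is used. Let $N_j$ be a set of zero length carrying the singular part of $\mu|_{\Gamma_j}$. The set $(\Gamma_j\cap\partial_\gamma K)\setminus N_j$ is negligible by Lemma 8. Every compact subset of the rest of $K\cap\Gamma_j$ is negligible by Lemma 9.

4. **The remainder**, which lies in $\partial_iK\setminus\mathcal E$. By (T), $\mu$ is carried there by an $\omega$-null set. Use inner regularity and Lemma 7(b).

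Proposition 4 now applies at every $\lambda\in\mathcal E$, and in particular at every bounded point evaluation. ∎

## 7. Proof of Corollary C

Since $\mathbb T\subset\partial_oK$, hypothesis (T) holds. Also $\mu|_{\mathbb T}\ll m$.

If $\mu(\partial_{so}\Omega)>0$, a sawtooth domain in $\Omega$ gives (A). Conversely, suppose (A) holds. Then there is $E\subset\mathbb T$ with $\omega_V(E)>0$ and $\omega_V|_E\ll\mu$. By Theorem B and (F6), $\omega_V$-almost every point of $E$ lies in $\partial_{so}\Omega$, so $\mu(\partial_{so}\Omega)>0$. The dichotomy now follows from Theorem A.

It remains to give an example with $\mu|_{\mathbb T}=m$. Choose distinct points $a_j\in\mathbb D$ with $|a_j|\to1$, such that every Stolz angle contains infinitely many of them. Choose $r_j>0$ with $\sum r_j<\infty$ such that the closed disks $\overline{B(a_j,2r_j)}$ are disjoint and lie in $\mathbb D$. Put
$$K=\overline{\mathbb D}\setminus\bigcup_jB(a_j,r_j),\qquad\mu=m+\sum_jr_j^{-1}\,dA\big|_{\{r_j<|z-a_j|<2r_j\}}.$$
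Consider the measure
$$\nu=dz|_{\mathbb T}-\sum_jr_j^{-1}\int_{r_j}^{2r_j}dz|_{\partial B(a_j,s)}\,ds.$$
It has a bounded nonvanishing density with respect to $\mu$. The function $C\nu/(2\pi i)$ vanishes off $K$ and is continuous and positive on $\operatorname{int}K$. Thus $\nu\in\mathcal N$.

The identity $q\,C\nu=C(q\nu)$ for $q\in\operatorname{Rat}(K)$, together with the mean value property, gives $\Omega=\operatorname{int}K$ for every $t$. This set is connected and dense in $K$.

If $e\in X$ is a characteristic function, then $\hat e$ is a constant $c\in\{0,1\}$. So $C((e-c)\nu)=0$ almost everywhere, and $e=c$. Hence $X$ is irreducible.

Finally, $\mu(\partial K\setminus\mathbb T)=0$ and $\partial_{so}\Omega=\emptyset$. Therefore every index occurs, for every $1\le t<\infty$. ∎

The radii $r_j$ may be taken arbitrarily small. The conclusion therefore persists when $\mathbb T$ has harmonic measure arbitrarily close to one in $\Omega$.
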